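\documentclass[a4paper,12pt]{elsarticle}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newproof{proof}{Proof}

\newcommand{\BWT}{\mathit{BWT}}
\newcommand{\ABWT}{\mathit{ABWT}}
\newcommand{\bwt}{\mathit{bwt}}
\newcommand{\LF}{\mathit{LF}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\select}{select}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\pos}{pos}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}

\begin{document}

\begin{frontmatter}
\title{Generalized BWTs: rank-invertibility, query complexity and linear time inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Burrows-Wheeler Transform (BWT) and the Alternating BWT (ABWT) sort the rotations of a word using alphabet orders that vary periodically with the column. In [Giancarlo et al.\ 2020] it is shown that no other transformation of this kind is rank-invertible, that is, has an LF-mapping given by one rank query. We prove that every other one needs $\Theta(n)$ rank, select and access queries for a single value of the LF-mapping on words of length $n$, even with randomization. We then classify the much larger family of context adaptive BWTs. Over $\sigma$ letters, once the order of the first column is fixed, exactly $2^\sigma$ of them are rank-invertible: those based on signed orderings. A bounded number of queries suffices if and only if the ordering is signed from some depth on. Finally, we show that every context adaptive BWT over a constant alphabet can nevertheless be inverted in linear time. The previous bound [Giancarlo et al.\ 2023] was quadratic.
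\end{abstract}
\end{frontmatter}

\section{Introduction}

The transformation of Burrows and Wheeler~\cite{bwt94} sorts the cyclic rotations of a word and outputs their last letters. Its use in compression and in text indexing~\cite{FM05} rests on the $\LF$-mapping, which sends each row of the sorted matrix to the row containing its right shift. For the $\BWT$, this mapping is obtained from one rank query on the output. The same holds for the Alternating $\BWT$ of Gessel, Restivo and Reutenauer~\cite{GRR12}, where every second column is sorted in reverse order.

Giancarlo, Manzini, Restivo, Rosone and Sciortino~\cite{abwt} called this property \emph{rank-invertibility}. They studied it for the transformations $\BWT_K$, whose columns are sorted by cycling through a $k$-tuple $K$ of alphabet orders. Their main theorem says that rank-invertibility singles out $\BWT$ and $\ABWT$ in this class. The theorem excludes one particular form of the $\LF$-mapping. It does not say whether a few more queries would be enough, or whether the other transformations can be inverted quickly by different means.

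The class was enlarged in~\cite{cpm19,ic23} to the \emph{context adaptive} $\BWT$s, in which the order used to compare two rotations is an arbitrary function of their longest common prefix. Those papers invert every such transformation in $O(\sigma n^2)$ time, for words of length $n$ over $\sigma$ letters. They also exhibit a subclass, based on \emph{local orderings}, where a constant number of queries per step gives linear time inversion. To our knowledge, no subquadratic inversion algorithm has been given even for the whole class $\BWT_K$, and the theorem of~\cite{abwt} is still the only obstruction known to computing $\LF$ with few queries.

In this paper we strengthen that theorem in two directions. The first is quantitative. For every $\BWT_K$ other than $\BWT$ and $\ABWT$, and all large $n$, computing one value of $\LF$ takes at least $n/(50k)$ queries (Theorem~\ref{th:gap}). The bound allows rank, select and access queries at adaptively and randomly chosen arguments. It is optimal up to a constant factor for each $K$, since $n$ queries reveal the whole input.

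The second direction is a classification of all context adaptive transformations. The rank-invertible ones are exactly those with a \emph{signed} ordering, where prepending a letter either always preserves or always reverses the order (Theorem~\ref{th:rank}). Signed orderings are classical in symbolic dynamics~\cite{MT88,AE14}, and the associated variants of the Gessel--Reutenauer bijection~\cite{GR93} appear in~\cite{St10}; our contribution is that there are no other rank-invertible transformations. More generally, $\LF$ is computable with a bounded number of queries if and only if the ordering is signed from some depth on (Theorem~\ref{th:bounded}). This condition covers $\BWT$, $\ABWT$ and the local orderings.

These lower bounds concern a single value of $\LF$. We conclude by showing that all $n$ values can be computed together in $O(n)$ time for a constant alphabet, and in $O(n\log\sigma)$ time in general (Theorem~\ref{th:invert}). Thus every context adaptive $\BWT$ is efficiently invertible. The algorithm adapts the enumeration of suffix tree nodes from the ordinary $\BWT$ developed in~\cite{BGOS13,Be14}.

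\section{Preliminaries}\label{sec:prel}

Let $\Sigma$ be an alphabet of size $\sigma\ge2$, constant unless otherwise stated, and let $\zero,\one$ be two of its letters. Words and rows are indexed from $0$. We write $\epsilon$ for the empty word, $|w|_c$ for the number of $c$'s in $w$, $P_w=(|w|_c)_{c\in\Sigma}$ for the Parikh vector, and $u^\omega$ for $uuu\cdots$. The query $\rank_c(L,i)$ returns $|L[0,i]|_c$, the query $\select_c(L,j)$ returns the index of the $j$-th $c$, and an access query returns $L[i]$. A word is \emph{primitive} if its rotations are pairwise distinct. The theorem of Fine and Wilf states that a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$~\cite{Lo83}.

A \emph{context adaptive ordering} $\pi$ assigns a total order $\pi_x$ of $\Sigma$ to each $x\in\Sigma^*$. Two distinct words of the same length, finite or infinite, are compared by applying $\pi_x$ to the letters that follow their longest common prefix $x$. For a primitive word $w$ of length $n$, sort its rotations in this way. The transformation $\BWT_\pi$ outputs the last column $L=\bwt_\pi(w)$ and the row $I$ containing $w$. We denote by $\LF(i)$ the row obtained by moving the last letter of row $i$ to the front, so that
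\begin{equation}\label{eq:recover}
w[n-1-j]=L[\LF^j(I)]\qquad(0\le j<n).
\end{equation}
For a tuple $K=(\pi_0,\dots,\pi_{k-1})$ of orders, with $\pi_0$ the standard order $\mathit{Id}$, the choice $\pi_x=\pi_{|x|\bmod k}$ gives $\BWT_K$. The tuples $(\mathit{Id})$ and $(\mathit{Id},\mathit{Rev})$, where $\mathit{Rev}$ is the reverse order, give $\BWT$ and $\ABWT$.

\begin{definition}[\cite{abwt}]
$\BWT_\pi$ is \emph{rank-invertible} if some function $f$ satisfies $\LF(i)=f(P_L,L[i],\rank_{L[i]}(L,i))$ for all primitive words and all rows $i$.
\end{definition}

\begin{definition}
Consider randomized algorithms that receive $P_L$ and $i$, inspect $L$ through rank, select and access queries, and return $\LF(i)$ with probability at least $2/3$ whenever $L$ is the transform of a primitive word of length $n$. Computation between queries is free. The \emph{query complexity} $Q_\pi(n)$ is the least worst-case number of queries of such an algorithm.
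\end{definition}

In particular, rank-invertibility implies $Q_\pi(n)\le2$.

\begin{definition}
The ordering $\pi$ is \emph{signed from depth $d$} if each pair $(c,x)\in\Sigma\times\Sigma^d$ is either \emph{positive}, meaning that $\pi_{cxv}=\pi_{xv}$ for all $v\in\Sigma^*$, or \emph{negative}, meaning that $\pi_{cxv}$ is the reverse of $\pi_{xv}$ for all $v\in\Sigma^*$. It is \emph{signed} if it is signed from depth $0$.
\end{definition}

A signed ordering is specified by $\pi_\epsilon$ and an arbitrary set of negative letters: $\pi_x$ is $\pi_\epsilon$ or its reverse, according to the parity of the number of negative letters in $x$. A local ordering, in which $\pi_x$ depends only on the last $d$ letters of $x$, is signed from depth $d$ with all pairs positive.

\section{Circular texts and their transforms}\label{sec:texts}

Our theorems are about single primitive words, but the proofs pass through collections of circular words. A \emph{text} is a finite set of \emph{positions}, each carrying a letter, with a successor permutation. Let $\omega(p)$ be the periodic infinite word read from position $p$. A word $x$ \emph{occurs} at $p$ if it is a prefix of $\omega(p)$, and $\occ(x)$ is the number of such positions.

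Sorting the $n$ positions by $\omega(p)$ gives the \emph{rows} of the text. The letters of their predecessors form the \emph{last column} $L$. Ties can be broken arbitrarily, because equal periodic words have equal preceding letters. A single cycle spelling a primitive word $w$ has last column $\bwt_\pi(w)$.

The rows prefixed by $x$ form a half-open interval $R(x)$ of length $\occ(x)$, the \emph{range} of $x$. We have $R(\epsilon)=[0,n)$, and the ranges $R(xb)$, $b\in\Sigma$, subdivide $R(x)$ in the order $\pi_x$; this also gives a location to each empty range. As observed in~\cite{cpm19},
\begin{equation}\label{eq:occ}
\occ(ax)=\bigl|L[R(x)]\bigr|_a .
\end{equation}
For a primitive word, $i\in R(x)$ and $L[i]=a$ imply $\LF(i)\in R(ax)$. The next statement is the analogue for $\pi$ of the bijection in~\cite{GR93}.

\begin{proposition}\label{prop:onto}
The last column of a text determines all its ranges. Every word is the last column of some text.
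\end{proposition}

\begin{proof}
The first claim follows from~\eqref{eq:occ} by induction on the length. Thus $L$ determines the multiset of the words $\omega(p)$, and distinct multisets of primitive circular words have distinct last columns. By the unique factorization into nonincreasing Lyndon words~\cite{Lo83}, there are $\sigma^n$ such multisets of total length $n$. Hence every $L\in\Sigma^n$ arises.\qed
\end{proof}

A \emph{splice at $y$} modifies a text by permuting the predecessors of some positions at which $y$ occurs. This is the cycle joining operation from the theory of shift registers~\cite{Go67}.

\begin{lemma}\label{lem:splice}
A splice at $y$ has the following properties.
\begin{enumerate}
\item Every $\omega(p)$ keeps its first $|y|+1$ letters.
\item If the longest common prefix of $\omega(p)$ and $\omega(q)$ has no factor in $\Sigma y$, then this prefix and the letters following it are unchanged.
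\item Suppose that $y$ occurs exactly twice, preceded by different letters, and that the two predecessors are exchanged. Then the order of the rows and all their longest common prefixes are unchanged, and $L$ changes by exchanging the two letters in $R(y)$. If the occurrences were in different cycles, these cycles merge.
\end{enumerate}
\end{lemma}

\begin{proof}
In the old text, the old and new successors of any position start with the same $|y|$ letters. Induction on the number of letters gives~1. The walk from $p$ is unchanged until it first steps into a spliced position, and from there it still reads $y$. So $\omega(p)$ is unchanged at least up to the end of its first factor in $\Sigma y$, which gives~2. In case~3 each word of $\Sigma y$ occurs at most once, so~2 applies to all pairs of distinct positions.\qed
\end{proof}

Both lower bounds use the following form of the block sensitivity argument~\cite{Ni91}.

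\begin{lemma}\label{lem:hide}
Let $L_*\in\Sigma^n$, let $i$ be a row, and let $w_1,\dots,w_N$ be primitive words. Suppose that each $\bwt_\pi(w_t)$ is obtained from $L_*$ by permuting the letters inside each of some intervals, and that all the intervals, over all $t$, are pairwise disjoint. If no value of $\LF(i)$ is shared by more than $N/2$ of the words, then $Q_\pi(n)\ge N/6$.
\end{lemma}

\begin{proof}
The answer to a rank or access query differs between $L_*$ and $\bwt_\pi(w_t)$ only if the queried index is in an interval of $t$. For a select query, it differs only if the answer on $L_*$ is in such an interval. So each query distinguishes $L_*$ from at most one of the $N$ transforms.

Fix the random choices of an algorithm with $q$ queries, and run it on $L_*$ for at most $q$ queries. For all but $q$ values of $t$ the run on $\bwt_\pi(w_t)$ is identical, so the algorithm is correct for at most $q+N/2$ values. Averaging over the random choices gives $2N/3\le q+N/2$.\qed
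\end{proof}

Knowing $I$ would not help the algorithm, since each $w_t$ can be rotated so that $I=0$.

\section{Rank-invertible transformations}\label{sec:rank}

We start with the formula for $\LF$ that signs provide.

\begin{proposition}\label{prop:upper}
If $\pi$ is signed from depth $d$, then $\LF(i)$ can be computed deterministically with $O(\sigma^{d+1})$ queries. If $\pi$ is signed, then $\BWT_\pi$ is rank-invertible.
\end{proposition}

\begin{proof}
Compute the ranges of all words of length at most $d+1$ by~\eqref{eq:occ}. Let $i\in R(x)$ with $|x|=d$, and let $c=L[i]$ be the $j$-th $c$ in $L[R(x)]$. Prepending $c$ preserves the order of the words prefixed by $x$ if $(c,x)$ is positive, and reverses it otherwise. So $\LF(i)$ is the $j$-th row of $R(cx)$ from the top or from the bottom, respectively. For $d=0$ this uses only $P_L$, $c$ and $j=\rank_c(L,i)$.\qed
\end{proof}

In the absence of signs, prepending a letter separates two neighbouring ranges.

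\begin{lemma}\label{lem:break}
If $\pi$ is not signed from depth $d$, there are a letter $c$, a word $x$ with $|x|\ge d$, and $y,y',y''\in x\Sigma^2$ such that $y'$ immediately follows $y$ among the words of their length, while $cy''$ lies strictly between $cy$ and $cy'$.
\end{lemma}

\begin{proof}
Suppose not. For $|x|\ge d$, the bijection $v\mapsto cv$ from $x\Sigma^2$ to $cx\Sigma^2$ sends consecutive words to consecutive words, so it is monotone. If it is increasing, then $\pi_{cx}=\pi_x$ and $\pi_{cxb}=\pi_{xb}$ for every letter $b$. If it is decreasing, all these orders are reversed. Since an order differs from its reverse, the direction for $(c,xb)$ is the same as for $(c,x)$. By induction, $\pi$ is signed from depth $d$.\qed
\end{proof}

\begin{theorem}\label{th:rank}
A context adaptive transformation $\BWT_\pi$ is rank-invertible if and only if $\pi$ is signed. For a given $\pi_\epsilon$ there are exactly $2^\sigma$ such orderings.
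\end{theorem}

\begin{proof}
Suppose that $\pi$ is not signed. Take $c,y,y',y''$ from Lemma~\ref{lem:break} and put $D=|cy|$. Let $u$ be a word having all words of length $D$ as factors, and let $\ell=|u|$. Set $w_0=u^\ell\zero^h$, with $h$ chosen so that $|w_0|+\ell$ is prime. Set $w_1=uw_0$. Obtain $w_2$ from $w_0$ by inserting, for each letter $a$, another $|u|_a$ copies of $a$ into a factor $a^D$. The words $w_1,w_2$ have the same Parikh vector. They are primitive, as they have prime length and are not powers of a letter.

Count circular occurrences of words of length $D$. Each count is at least $\ell$ in $w_0$. Passing to $w_1$ adds the counts of the circular word $u$. Passing to $w_2$ adds $|u|_a$ to the count of $a^D$, for each $a$, and nothing else. In both cases the total increase is $\ell$, so the ends of the corresponding ranges increase by amounts between $0$ and $\ell$. In $w_0$ at least $\ell$ rows, those of $R(cy'')$, separate $R(cy)$ from $R(cy')$. Hence $R(cy)$ in either of $w_1,w_2$ is disjoint from $R(cy')$ in the other.

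Let $\varphi(w)$ be the sum of $\occ(cv)$ over the words $v$ of length $|y|$ up to and including $y$. By~\eqref{eq:occ}, it is the number of $c$'s in the last column before the boundary between $R(y)$ and $R(y')$. Since $cy$ and $cy'$ both occur in $u$,
\[
0<\varphi(w_1)-\varphi(w_0)<|u|_c,
\qquad\text{whereas}\qquad
\varphi(w_2)-\varphi(w_0)\in\{0,|u|_c\}.
\]
Thus $0<|\varphi(w_1)-\varphi(w_2)|<\ell$. Let $j$ be the larger of these two values. Each of $R(y),R(y')$ holds at least $\ell$ copies of $c$, so the $j$-th $c$ lies in $R(y)$ for one word and in $R(y')$ for the other. Its two images under $\LF$ are different, although the Parikh vector, the letter and the rank agree. So $\BWT_\pi$ is not rank-invertible. The converse is Proposition~\ref{prop:upper}.\qed
\end{proof}

If $\pi_x$ depends only on $|x|$, all letters must have the same sign. This leaves $\BWT$ and $\ABWT$, and recovers the theorem of~\cite{abwt}.

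\section{A linear lower bound for periodic orderings}\label{sec:gap}

Fix a $k$-tuple $K$ whose ordering is neither that of $\BWT$ nor that of $\ABWT$, and read its indices modulo $k$. Then $k\ge2$. Consecutive orders are not always reverses of each other, so some $\pi_{j_0},\pi_{j_0+1}$ agree on a pair of distinct letters $a_0,b_0$. They are not always equal, so some $\pi_{j_1},\pi_{j_1+1}$ disagree on a pair $a_1,b_1$. Here $0\le j_0,j_1<k$. We build words in which two adjacent rows share a long prefix, and it is hard to find out which of these two pairs follows it.

Given a large $n$, let $d$ be the largest integer with $4k2^d+8\le n$. We use a maximal length shift register sequence~\cite{Go67}. This is a circular word $C$ over $\{\zero,\one\}$ of length $2^d-1$ that contains every nonzero word of length $d$ exactly once and satisfies a recurrence $\sum_{j=0}^d f_jC[t+j]=0$ over $\mathbb F_2$, with $\sum_j f_jX^j$ irreducible. Irreducibility gives $\sum_j f_j=1$, so the complemented word $\overline C$ satisfies the same recurrence with right-hand side $1$. Therefore $C$ and $\overline C$ have no common circular factor of length $d+1$.

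Write $\overline C=X_0X_1$ with $|X_0|=2^{d-1}$. Let $h$ be the morphism replacing each letter by a \emph{block} of $k$ copies of it, and put $Z_e=h(X_e)\zero^{j_e+1}$ for $e=0,1$. The text $T_*$ has three cycles: two copies of $h(C)$, and the \emph{main cycle}
\[
(\zero Z_0a_0)\,(\one Z_0b_0)\,(\zero Z_1a_1)\,(\one Z_1b_1)\,\zero^P .
\]
Without $\zero^P$ the total length is at most $4k2^d+8$, and we choose $P$ to make it $n$. Let $L_*$ be the last column. Corresponding positions in the two copies of $h(C)$, of $Z_0$, or of $Z_1$ are called \emph{twins}.

A word $y$ of length $d$ is \emph{good of type $e$} if it contains both $\zero$ and $\one$, it is a factor but not a prefix of $X_e$, and every occurrence of $h(y)$ in the main cycle lies inside one of the four copies of $h(X_0),h(X_1)$.

\begin{lemma}\label{lem:good}
There are $2^{d-1}-O(kd)$ good words of each type. If $y$ is good of type $e$, then $h(y)$ occurs in $T_*$ at exactly four positions, all starting blocks: two twins in $Z_e$ preceded by one letter, and two twins in $h(C)$ preceded by a different letter.
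\end{lemma}

\begin{proof}
The factors of length $d$ of $X_e$ are distinct. Outside the four copies and the run $\zero^P$, the main cycle has $O(k)$ letters. So the last condition excludes only $O(kd)$ words containing both letters. A change of letter in $h(y)$ must fall between two blocks, hence its occurrences come from occurrences of $y$. There is one of these in $C$ and one in $\overline C$. Their preceding letters differ, since $C$ and $\overline C$ share no factor of length $d+1$.\qed
\end{proof}

For a good word $y$ of type $e$, splice at $h(y)$ so as to insert the first copy of $h(C)$ into the first copy of $Z_e$, and the second into the second. The result is a single cycle, spelling a word $w_y$ of length $n$.

\begin{lemma}\label{lem:twins}
Each $w_y$ is primitive, and its transform is obtained from $L_*$ by permuting the letters in $R(h(y))$. There are rows $i,i'$, independent of $y$, such that $\LF(i)=i'+e$ in $w_y$ whenever $y$ has type $e$.
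\end{lemma}

\begin{proof}
Suppose that two distinct positions of $T_*$ have a common prefix with a factor in $\Sigma h(y)$. By Lemma~\ref{lem:good}, their walks reach a pair of twins at the same step. The predecessors of twins are twins, except at the beginning of $Z_0$ or $Z_1$, where they carry different letters. Going backwards along the common prefix, we see that the two original positions are twins.

Every cycle of $T_*$ contains $h(y)$, so positions that are not twins have different infinite words. By Lemma~\ref{lem:splice}, their first mismatch and their order survive the splice. After the splice, twins also have a mismatch, at the end of $Z_0$ or $Z_1$. Hence $w_y$ is primitive.

Only twins can change their relative order. If they do, they are adjacent, as a row between them would change order with one of them. The twins at the beginning of $Z_0$ or $Z_1$ keep their order: their common prefix grows by $0$ or $k|C|$ letters, and the mismatch letters stay the same. All other twins have equal preceding letters in $w_y$. So the changes of order have no effect on the last column, which is altered only by the exchange of predecessors in $R(h(y))$.

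Let $q$ and $p$ be the first and second positions of a copy of $h(C)$. In $T_*$ each is tied with its twin and with no other position. Let $i,i+1$ be the rows of $p$ and its twin, and $i',i'+1$ those of $q$ and its twin. These pairs occupy the same pairs of rows in $w_y$. As $k\ge2$, position $p$ does not start a block, so $q$ is still its predecessor, and likewise for the twins. In $w_y$, the common prefix of $q$ and its twin consists of whole blocks followed by $\zero^{j_e+1}$, and the next letters are $a_e,b_e$. Thus the pair of $q$ is ordered by $\pi_{j_e+1}$ and the pair of $p$ by $\pi_{j_e}$. These orders agree on $a_e,b_e$ when $e=0$ and disagree when $e=1$.\qed
\end{proof}

\begin{theorem}\label{th:gap}
Let $\sigma\ge2$ and let $\pi$ be the ordering of a $k$-tuple $K$. If $\BWT_K$ is $\BWT$ or $\ABWT$, then $Q_\pi(n)\le2$. Otherwise, for all sufficiently large $n$,
\[
\frac{n}{50k}\le Q_\pi(n)\le n .
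\]
\end{theorem}

\begin{proof}
The upper bounds follow from Propositions~\ref{prop:upper} and~\ref{prop:onto}. For the lower bound, take $N=2^d-O(kd)$ good words, half of each type. Their ranges $R(h(y))$ are disjoint, so Lemmas~\ref{lem:twins} and~\ref{lem:hide} give $Q_\pi(n)\ge N/6$. Since $2^d>(n-8)/(8k)$, this is at least $n/(48k)-O(k\log n)$.\qed
\end{proof}

\section{Transformations with bounded query complexity}\label{sec:bounded}

We now prove the converse of Proposition~\ref{prop:upper} for arbitrary orderings. The construction of Section~\ref{sec:gap} is not available, because $\pi$ may violate the sign condition only along one infinite word. We work instead on the last column. We find many different exchanges of two letters, each of which moves the boundary between the ranges $R(y)$ and $R(y')$ of Lemma~\ref{lem:break}. We then turn each resulting text into a single cycle.

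A \emph{cut} is a pair $\kappa=(v,j)$ with $v\in\Sigma^*$ and $1\le j<\sigma$. Its \emph{node} is $v$ and its \emph{depth} is $|v|$. Its location $\pos(\kappa)$ is the boundary between the $j$-th and the $(j+1)$-th of the ranges $R(vb)$. The recursive subdivision of ranges identifies each \emph{end} of $R(v)$ with $0$, with $n$, or with a specific cut whose node is a proper prefix of $v$. This identification depends only on $\pi$ and $v$. Let $r_a(p)$ be the number of $a$'s among the first $p$ letters of $L$.

\begin{lemma}\label{lem:cut}
If $\kappa$ has node $av$, with $a\in\Sigma$, then
\begin{equation}\label{eq:cut}
\pos(\kappa)=\beta(\kappa)+\sum_{\kappa'}\gamma(\kappa,\kappa')\,r_a(\pos(\kappa')),
\end{equation}
where $\kappa'$ runs over the cuts whose nodes are prefixes of $v$. The integers $\gamma(\kappa,\kappa')$ do not depend on $L$, and $\beta(\kappa)$ depends on $L$ only through $P_L$. Moreover, $\gamma(\kappa,\kappa')\ne0$ for some $\kappa'$ with node $v$.
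\end{lemma}

\begin{proof}
The rows before $\kappa$ are those starting with a letter that precedes $a$, together with a disjoint union of ranges $R(av'b)$, where $v'$ is a prefix of $v$. By~\eqref{eq:occ}, $\occ(av'b)$ is the difference of $r_a$ at the two ends of $R(v'b)$. Summing gives~\eqref{eq:cut}. Cuts with node $v$ appear only for $v'=v$, and then $b$ runs over a nonempty proper subset $S$ of $\Sigma$. A cut with node $v$ between a letter in $S$ and a letter outside $S$ has coefficient $\pm1$.\qed
\end{proof}

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item Let $\mathcal F$ be a set of words closed under taking factors. Permute the letters of $L$ inside disjoint ranges of words not in $\mathcal F$. Then every cut with node in $\mathcal F$ keeps its location and the values $r_a$ there. Hence $R(v)$, $R(vb)$ and $\occ(avb)$ are unchanged for $v\in\mathcal F$ and $a,b\in\Sigma$.
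\item For every $d$ there is an integer $W$, depending only on $\pi$ and $d$, such that exchanging two letters of $L$ moves each cut of depth at most $d$ by less than $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cuts of depth $0$ depend only on $P_L$. A cut can lie strictly inside a range $R(x)$ only if $x$ is a prefix of its node. So, in case~1, the values $r_a$ are unchanged at the old locations of the cuts with nodes in $\mathcal F$. Induction on the depth in~\eqref{eq:cut} proves~1. In case~2, if $\kappa'$ moves by $\delta$, then $r_a(\pos(\kappa'))$ changes by at most $|\delta|+1$, and the same induction applies.\qed
\end{proof}

From here to Theorem~\ref{th:bounded}, assume that $\pi$ is not signed from any depth. Fix an even $N\ge2$ and put $E=N+90$.

\paragraph{Choice of the cuts}
Along the prefixes of an infinite word, each end of the range either stays the same cut or is replaced by a deeper one. So at most two cuts are ends for infinitely many prefixes. Let $m_0$ exceed the depths of these cuts for all the words $u^\omega$ with $1\le|u|\le E$.

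Take $c,x,y,y',y''$ from Lemma~\ref{lem:break} with $m=|x|\ge N+\max(3E,m_0)$. Let $z$ be $x$ without its first $N$ letters. Let $\kappa_0$ be the cut between $R(y)$ and $R(y')$; its node $\hat x$ is either $x$ or a word in $x\Sigma$. By Lemma~\ref{lem:cut} we can choose cuts $\kappa_1,\dots,\kappa_N$ such that the node of $\kappa_t$ is $\hat x$ without its first $t$ letters, and $\gamma(\kappa_{t-1},\kappa_t)\ne0$. All these nodes contain $z$. For $1\le t\le N$ put $a_t=\hat x[t-1]$ and choose a letter $b_t\ne a_t$.

We speak of the \emph{periodic case} if the smallest period of $z$ is at most $E$. In this case, let $u$ be the prefix of $z$ of that length, $f$ its last letter, and $e\ne f$ another letter. By the choice of $m_0$, there is $d\ge m+2$ such that none of $\kappa_0,\dots,\kappa_N$ is an end of $R(u_*)$, where $u_*$ is the prefix of $u^\omega$ of length $d+1$. Outside the periodic case, take $d=m+2$ and any letter $e$, and ignore all conditions involving $u$. Let $W$ be given by Lemma~\ref{lem:local} for this $d$, and put $B=2W+4$.

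We give each cut a \emph{label} $\lambda(\kappa)\in\Sigma$, with $\lambda(\kappa_0)=c$, with $\lambda(\kappa_t)\in\{a_t,b_t\}$ for $t\ge1$, and with label $e$ on all other cuts. For $1\le t\le N$, define $\delta_t$ to be $0$ at depth $0$ and, when the node of $\kappa$ starts with $a$, by
\begin{equation}\label{eq:delta}
\delta_t(\kappa)=\sum_{\kappa'}\gamma(\kappa,\kappa')
\Bigl([\lambda(\kappa')=a]\,\delta_t(\kappa')+[\kappa'=\kappa_t]\bigl([a=a_t]-[a=b_t]\bigr)\Bigr).
\end{equation}
Brackets denote indicators. This is what~\eqref{eq:cut} predicts for the displacement of $\kappa$ if $L$ is constant near each cut, equal to its label, and an $a_t$ and a $b_t$ are exchanged across $\kappa_t$.

\begin{lemma}\label{lem:labels}
The labels can be chosen so that $\delta_t(\kappa_0)\ne0$ for all $1\le t\le N$.
\end{lemma}

\begin{proof}
The function $\delta_t$ vanishes on all cuts no deeper than $\kappa_t$, so it does not depend on the labels of $\kappa_t,\dots,\kappa_N$. Also $\delta_t(\kappa_{t-1})=\gamma(\kappa_{t-1},\kappa_t)$, which settles $t=1$. Suppose that the labels of $\kappa_1,\dots,\kappa_{t-1}$ are fixed and $\delta_t(\kappa_0)\ne0$. Subtract the recurrences for $\delta_{t+1}$ under the two choices $\lambda(\kappa_t)=a_t$ and $\lambda(\kappa_t)=b_t$. The difference of the solutions satisfies~\eqref{eq:delta} with its second term multiplied by $\delta_{t+1}(\kappa_t)=\gamma(\kappa_t,\kappa_{t+1})$. It therefore equals $\gamma(\kappa_t,\kappa_{t+1})\delta_t$, which is nonzero at $\kappa_0$. So one of the two choices gives $\delta_{t+1}(\kappa_0)\ne0$.\qed
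\end{proof}

\paragraph{The initial text}
Call a word \emph{free} if it does not contain $z$. Call it \emph{active} if it contains $z$ and either has length at most $m+1$, or is a factor of $u^\omega$ of length at most $d$. The free words are closed under taking factors, and so are the free and active words together. A cut is free or active if its node is.

A \emph{piece} is a word $avb\ne fu_*$ with $v$ active and $a,b\in\Sigma$. Let $g_1,\dots,g_M$ list every piece $B$ times. The pieces will supply enough letters to realize the labels. Between them we put free words that will be used to join cycles.

For $j\in\{1,3,5\}$ consider the words $U=\zero^j\one$ and $V=\zero^{j+1}\one$. A factor of length $14$ of a word in $\{U,V\}^*$ contains two $\one$'s, and thus determines $j$. Choose $j$ so that neither the first nor the last $14$ letters of $z$ form such a factor. Put $F=U^7$, so that $14\le|F|\le42$, and
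\[
G_p=F\,\alpha_p\,g_p\,\alpha'_p\,F .
\]
Here $\alpha_p,\alpha'_p$ are letters. In the periodic case, we require $\alpha_p$ to differ from the letter $|u|$ places to its right, and $\alpha'_p$ from the letter $|u|$ places to its left. Note that $|G_p|\le|g_p|+86\le d+88$.

Choose distinct integers $s(t,p)>d+88$ for $1\le t\le N$ and $p$ modulo $M$. Define the \emph{links} $Y_{t,p}$ and the \emph{hubs} $H_p$ by
\[
Y_{t,p}=UUV^{s(t,p)}U,\qquad
H_p=\prod_{t=1}^{N}\bigl(U\,Y_{t,p}\;U\zero\,Y_{t,p-1}\bigr).
\]
Since $\zero U=V$, the hubs belong to $\{U,V\}^*$. No link is a prefix of another. Let $T_0$ be the single cycle $G_1H_1G_2H_2\cdots G_MH_M$. A \emph{return word} is a word with exactly two occurrences of $z$, one as a prefix and one as a suffix.

\begin{lemma}\label{lem:initial}
The text $T_0$ has the following properties.
\begin{enumerate}
\item The hubs are free. Each $Y_{t,p}$ occurs exactly twice: in $H_p$ preceded by $\one$, and in $H_{p+1}$ preceded by $\zero$.
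\item In the periodic case, $fu_*$ does not occur.
\item Every return word occurring in $T_0$ contains a hub or, in the periodic case, has the form $u^hz$ with $h\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A hub is longer than $z$. An occurrence of $z$ meeting $H_p$ would thus start or end in $H_p$, and its first or last $14$ letters would lie in $FH_pF$. This is excluded, so every occurrence of $z$ lies inside some $G_p$. A link does not contain $F$ and is longer than every $G_p$, so its occurrences lie inside the words $FH_pF$. There, an occurrence of $Y_{t,p}$ requires a maximal run of exactly $s(t,p)$ copies of $V$, and there are just two such runs. This proves~1.

An occurrence of $fu_*$ has period $|u|$ and contains $z$, so it covers at least $|z|-86\ge|u|$ letters of some $g_p$. By the choice of $\alpha_p,\alpha'_p$, it covers neither of them. It is then a factor of $g_p$. As $|g_p|\le d+2=|fu_*|$, it equals $g_p$, which was excluded. This proves~2.

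Every piece contains $z$, so a return word containing no hub lies inside one $G_p$. Let $\ell$ be the distance between the starts of its two occurrences of $z$. If $|g_p|\le m+3$, then $\ell\le m+89-|z|\le E$. Otherwise we are in the periodic case, and $z$ recurs every $|u|$ letters throughout the active part of $g_p$, so $\ell\le|u|+44\le2E$. In both cases $\ell$ is a period of $z$, and we are in the periodic case. Since $|z|\ge3E$, the theorem of Fine and Wilf shows that $|u|$ divides $\ell$. This proves~3.\qed
\end{proof}

\paragraph{The exchanges}
A \emph{cell} is a range $R(vb)$ of $T_0$ with $v$ active and $vb$ not active. The cells are pairwise disjoint. By~\eqref{eq:occ}, each holds at least $B$ copies of every letter in the last column, with one exception: the cell $R(u_*)$ holds no $f$. There are finitely many active words, so every active cut is the right end of one cell and the left end of another.

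Permute the last column of $T_0$ inside the cells so that each active cut $\kappa$ has $W$ copies of $\lambda(\kappa)$ on either side. These $2W$ entries form its \emph{window}. For $1\le t\le N$ we also require that the interval $J_t$ of length $2W+4$ centred at $\kappa_t$ reads
\[
a_t\,b_t\;\lambda(\kappa_t)^{2W}\;a_t\,b_t .
\]
This is possible because at most $W+2$ entries are prescribed at each end of a cell, and only $e$'s are prescribed in $R(u_*)$. The intervals prescribed for different cuts are disjoint. Call the resulting word $L_*$. By Lemma~\ref{lem:local}, the cells and all free and active cuts stay where they were, and each piece keeps its number of occurrences.

Obtain $L'_t$ from $L_*$ by exchanging, in $J_t$, either the displayed left $b_t$ with the right $a_t$, or the displayed left $a_t$ with the right $b_t$. By Proposition~\ref{prop:onto}, $L'_t$ is the last column of a text $T'_t$. Let $i$ be the location of $\kappa_0$ for $L_*$. Then $L'_t[i]=L_*[i]=c$.

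\begin{lemma}\label{lem:move}
The exchanges can be chosen so that, in $T'_t$, row $i$ lies in $R(y)$ for odd $t$ and in $R(y')$ for even $t$. Every cycle of $T'_t$ contains a hub.
\end{lemma}

\begin{proof}
The interval $J_t$ lies in the range of the node of $\kappa_t$, which is not free. By Lemma~\ref{lem:local}, free cuts keep their locations and their values $r_a$, and every active cut stays strictly inside its window. If an active cut $\kappa'$ moves by $\delta$, then $r_a(\pos(\kappa'))$ changes by $[\lambda(\kappa')=a]\delta$, plus $\pm([a=a_t]-[a=b_t])$ when $\kappa'=\kappa_t$. The sign depends on which exchange is made. Every cut of depth at most $m+1$ is free or active. Comparing~\eqref{eq:cut} with~\eqref{eq:delta}, we find by induction that each such cut $\kappa$ moves by $\pm\delta_t(\kappa)$.

By Lemma~\ref{lem:labels}, we can make $\pos(\kappa_0)$ increase for odd $t$ and decrease for even $t$. For $L_*$, both $R(y)$ and $R(y')$ have at least $B$ rows, since $cy$ and $cy'$ are pieces. Their ends move by less than $W$. The first claim follows.

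In the periodic case, each end of $R(u_*)$ either does not move or moves inside a window of $e$'s. So this range still holds no $f$, and $fu_*$ does not occur in $T'_t$.

By Lemma~\ref{lem:local}, the words $v$ and $avb$ with $v$ free have the same numbers of occurrences in $T'_t$ as in $T_0$. This includes all return words. The free words occurring in $T_0$ have bounded length, so every cycle of $T'_t$ contains $z$. If a cycle contained no hub, then by Lemma~\ref{lem:initial} we would be in the periodic case, and all its return words would have the form $u^hz$. The cycle would spell $u^\omega$ and contain $fu_*$, a contradiction.\qed
\end{proof}

It remains to join the cycles, using different links for different values of $t$.

\begin{theorem}\label{th:bounded}
For a context adaptive ordering $\pi$ over $\sigma\ge2$ letters, the query complexity $Q_\pi(n)$ is bounded if and only if $\pi$ is signed from some depth.
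\end{theorem}

\begin{proof}
One direction is Proposition~\ref{prop:upper}. For the other, we use the construction above. Hubs are free, so each occurs exactly once in $T'_t$, as in $T_0$. Likewise $Y_{t,p}$ occurs exactly twice, in $H_p$ and in $H_{p+1}$, preceded by different letters.

For $p=1,\dots,M-1$, splice at $Y_{t,p}$ if its two occurrences currently lie in different cycles. By Lemma~\ref{lem:splice}, each splice merges two cycles, exchanges the two letters in $R(Y_{t,p})$, and preserves the occurrences and preceding letters of the other links. It also preserves the ranges of all words of length at most $d+1$. Every cycle of $T'_t$ contains a hub, so we end with a single cycle. It spells a primitive word $w_t$, because $\one Y_{t,1}$ occurs in it only once.

The word $\bwt_\pi(w_t)$ differs from $L_*$ by permutations inside $J_t$ and inside the ranges $R(Y_{t,p})$, which are the same for $L_*$ and $L'_t$. The ranges of different links are disjoint. They are also disjoint from the ranges of the nodes of $\kappa_0,\dots,\kappa_N$, since these nodes contain $z$ and are shorter than the links. So all the intervals are pairwise disjoint, and none contains $i$.

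By Lemma~\ref{lem:move}, in $w_t$ we have $\LF(i)\in R(cy)$ for odd $t$ and $\LF(i)\in R(cy')$ for even $t$. For $L_*$ these two ranges are separated by at least $B>2W$ rows, because $cy''$ is a piece. Their ends move by less than $W$. Hence no value of $\LF(i)$ is shared by an odd and an even $t$. Lemma~\ref{lem:hide} gives $Q_\pi(|L_*|)\ge N/6$, and $N$ was arbitrary.\qed
\end{proof}

\section{Efficient inversion of context adaptive BWTs}\label{sec:invert}

By Theorem~\ref{th:gap}, one step of~\eqref{eq:recover} can require reading a constant fraction of $L$. We now show that linear time is enough for all the steps together. As in~\cite{cpm19,ic23}, the orders $\pi_x$ are taken as given, and comparing two letters in one of them costs constant time. For $\BWT_K$ this only requires storing $|x|\bmod k$.

Let $L=\bwt_\pi(w)$, with $w$ primitive and $n\ge2$. A word $x$ is \emph{right special} if $xb$ occurs in the circular word $w$ for at least two letters $b$. The empty word is right special, and so is every suffix of a right special word. For the ordinary $\BWT$, Belazzougui~\cite{Be14} enumerates these words by extending them to the left, carrying the ranges of their right extensions. For a general $\pi$ this yields the sizes of the new ranges, but not their locations. We recover the locations by proceeding in order of length, as in~\cite{BGOS13}, and by using a second system of intervals as addresses in a table.

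Let $S(i)$ be the index of the entry $L[i]$ after a stable sort of $L$, and define
\[
J(x)=\{S(i):\LF(i)\in R(x)\}.
\]
The sets $J(xb)$ partition $J(x)$, and $|J(x)|=\occ(x)$. Moreover $J(\epsilon)=[0,n)$, and
\begin{equation}\label{eq:J}
J(ax)=\{S(i): i\in R(x),\ L[i]=a\}.
\end{equation}
So $J(ax)$ is an interval, determined by the first and last $a$ in $L[R(x)]$.

Algorithm~\ref{alg:invert} translates the intervals $J$ into the ranges $R$ through an array $A$. A queue entry consists of a word $x$ and the list of pairs $(b,J(xb))$ with $J(xb)\ne\emptyset$. A word $ax$ is stored as its length, the letter $a$ and a pointer to $x$.

\begin{algorithm}[t]
\caption{{\sc ComputeLF}}\label{alg:invert}
\textbf{Input:} $L=\bwt_\pi(w)$, for a primitive word $w$ of length $n\ge2$\\
\textbf{Output:} the $\LF$-mapping
\begin{algorithmic}[1]
\State compute $S$; \ $A[0]\gets0$; \ enqueue $\epsilon$ with its list
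\While{the queue is not empty}
  \State dequeue $x$ with its list; \ $p\gets A[\min J(x)]$\label{line:read}
  \For{each $(b,J(xb))$ in the list, in the order $\pi_x$}
    \State $R(xb)\gets[p,\,p+|J(xb)|)$
    \State $A[\min J(xb)]\gets p$; \ $p\gets p+|J(xb)|$
    \For{each distinct letter $a$ in $L[R(xb)]$}
      \State append $(b,J(axb))$ to bucket $a$\label{line:bucket}
    \EndFor
  \EndFor
  \For{each nonempty bucket $a$}
    \State if it has at least two entries, enqueue $ax$ with these entries
    \State empty the bucket
  \EndFor
\EndWhile
\State \textbf{return} the map $i\mapsto A[S(i)]$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
{\sc ComputeLF} processes each right special word exactly once, and returns the $\LF$-mapping.
\end{lemma}

\begin{proof}
Suppose that line~\ref{line:read} sets $p=\min R(x)$. Then the ranges $R(xb)$ are correct, and by~\eqref{eq:J} the words enqueued are exactly the right special words $ax$, with their correct lists. The queue is processed in order of length. So, by induction, it suffices to check line~\ref{line:read} for $x$, knowing that all earlier steps were correct and all shorter right special words have been processed.

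This is clear for $x=\epsilon$. Otherwise, let $v$ be the longest right special proper prefix of $x$, and let $vb$ be a prefix of $x$. Every occurrence of $vb$ extends to $x$, so $R(x)=R(vb)$ and $J(x)=J(vb)$. Hence the right value was written to $A[\min J(x)]$ when $v$ was processed. A word $v'$ that writes there between $v$ and $x$ has $|v|\le|v'|\le|x|$ and $J(v')\cap J(x)\ne\emptyset$. It is thus a right special prefix of $x$, so it equals $v$ or $x$. Therefore the value has not been overwritten.

Finally, the words that write to $A[S(i)]$ are prefixes of row $\LF(i)$. Let $v$ be the longest right special prefix of this row, and $b$ the next letter. The rows are distinct, so $R(vb)=\{\LF(i)\}$ and $J(vb)=\{S(i)\}$. Thus the last value written is $\LF(i)$.\qed
\end{proof}

\begin{theorem}\label{th:invert}
Every context adaptive $\BWT$ over a constant alphabet, and in particular every $\BWT_K$, can be inverted in $O(n)$ time. Over the alphabet $\{0,\dots,\sigma-1\}$ with $\sigma\le n$, inversion takes $O(n\log\sigma)$ time. In both cases the space is $O(n)$ words.
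\end{theorem}

\begin{proof}
For a word $x$ occurring in the circular word $w$, let $\ell(x)$ and $\rho(x)$ be its numbers of left and right extensions by one letter. The number of distinct occurring words of a given length grows from $1$ to $n$, so
\[
\sum_x(\rho(x)-1)=\sum_x(\ell(x)-1)=n-1 .
\]
Hence there are fewer than $n$ right special words, and their lists have total size less than $2n$. Likewise, there are fewer than $2n$ occurring words $ax$ with $x$ right special. Summing $\rho(ax)$ over these words shows that line~\ref{line:bucket} is executed fewer than $3n$ times.

After $O(n)$ preprocessing, the first occurrence of each distinct letter in an interval of $L$ can be reported in constant time per letter~\cite{Mu02}. The same structure on the reversal of $L$ reports the last occurrences. (For a constant alphabet, tables of next and previous occurrences suffice.) By~\eqref{eq:J}, each execution of line~\ref{line:bucket} then takes constant time. We compute $S$ by counting sort and keep a list of the nonempty buckets. So everything takes $O(n)$ time, except for sorting the lists by $\pi_x$. Each list has at most $\sigma$ entries, and sorting takes $O(n\log\sigma)$ time overall. We then recover $w$ by~\eqref{eq:recover}.\qed
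\end{proof}

For periodic orderings, Theorem~\ref{th:gap} leaves no query complexity between constant and linear. For a general ordering that is not signed from any depth, Theorem~\ref{th:bounded} proves only that $Q_\pi$ is unbounded, and we do not know which growth rates can occur. It is also open whether linear time inversion is possible with $O(n\log\sigma)$ bits of working space.

\end{document}
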